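\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ph}{\mathrm{ph}}

\title{Atkin polynomials and partial Hasse invariants: a proof without lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogo and Li attached to a non-compact genus-zero curve in a Hilbert modular variety families of orthogonal polynomials whose reductions describe its non-ordinary locus. We give a short proof of their theorem. Modulo~$p$, each Atkin scalar product is a finite sum over the zeros of a partial Hasse invariant, weighted by their multiplicities, and the theorem follows from a Vandermonde determinant. Neither lifts of Hasse invariants nor the arithmetic of Picard--Fuchs equations are needed.
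\end{abstract}

The supersingular $J$-invariants in characteristic~$p$ are the roots of a polynomial over~$\F_p$. By a theorem of Atkin and Kaneko--Zagier~\cite{KZ}, a single sequence of orthogonal polynomials in~$\Q[J]$ contains a lift of this polynomial for every~$p>3$. Tsutsumi and Sakai found analogues for other modular curves, and Lane for Hecke triangle curves (see~\cite{BL} for references). Bogo and Li~\cite{BL} placed these results in the following general setting.

Let $F$ be a totally real field of degree~$g$, and let $Y\simeq\Po/\Gamma$ be a non-compact genus-zero curve with a modular embedding into the Hilbert modular variety of~$F$. Let $J$ be a Hauptmodul with its pole at the cusp~$i\infty$. The curve has an integral model over~$\OO_K[S^{-1}]$, for a number field~$K$ and a finite set of primes~$S$. Modulo a prime $\fp$ above $p\notin S$, the non-ordinary locus is the union of the zero loci of the partial Hasse invariants $h_1,\dots,h_g$. Write $\ph_{\fp,j}(J)$ for the monic squarefree polynomial describing the zeros of~$h_j$ on the curve. On the complex side, twisted modular forms define scalar products $\langle\,,\rangle_j$ on~$K[J]$, independent of~$p$. Their monic orthogonal polynomials $A_{j,n}(J)$ are the \emph{Atkin polynomials}.

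\begin{theorem*}[Bogo--Li; Theorem~\ref{thm:main} below]
Let $\fp$ lie above a prime $p\notin S$, let $1\le j\le g$, and put $n=\deg\ph_{\fp,j}$. Then $A_{j,n}(J)$ is $\fp$-integral and
\[
A_{j,n}(J)\equiv\ph_{\fp,j}(J)\mod\fp\,.
\]
\end{theorem*}

There are two proofs in~\cite{BL}, and we know of no other. The first applies a twisted Serre derivative to the characteristic-zero lifts of powers of~$h_j$ constructed in~\cite{BL2}. The second uses the structure of solutions of differential equations in characteristic~$p$. Both depend on~\cite{B}, where the solutions of the Picard--Fuchs equations are shown to be integral, by lifting polynomial solutions modulo all powers of~$p$, and are related to the Hasse--Witt matrix. Our proof uses no result of these three papers. It rests on one formula.

\begin{theorem*}[Theorem~\ref{thm:sum} below]
Let $m_j(x)$ be the multiplicity of~$h_j$ at $J=x$, and let $d_j$ be the degree of the $j$-th Hodge bundle of~$Y$. For $\fp$-integral polynomials $f_1,f_2$ one has
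\[
d_j\,\langle f_1,f_2\rangle_j\equiv-\sum_{x\in\overline{\F}_p}m_j(x)f_1(x)f_2(x)\mod\fp\,.
\]
\end{theorem*}

The formula holds because the family degenerates to a torus at the cusp, and tori do not deform. It shows at once that $\ph_{\fp,j}$ is orthogonal to everything modulo~$\fp$. What remains is to check that the weights are non-zero modulo~$p$, and this is a local computation with the Gauss--Manin connection.

Several ideas are borrowed. Taking the logarithmic derivative of the Hasse invariant is the key step in~\cite{KZ} and~\cite{BL}, and our formula is the partial fraction form of their congruence for the generating function of moments. Proposition~\ref{prop:cong} and the values of the multiplicities are essentially results of~\cite{B}; what we add is their direct proof. Lemma~\ref{lem:cusp} is the usual computation of the $q$-expansion of a Hasse invariant~\cite{Ka1,Go}, carried out on the curve. M\"oller and Zagier~\cite{MZ} had already derived integrality from the Hilbert cusp in an example. Lemma~\ref{lem:mult} adapts Igusa's proof~\cite{Ig} that the Hasse invariant has simple zeros (compare~\cite{Ka2}), and the determinant in Lemma~\ref{lem:gram} is classical.

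We make three comments on the statement. First, positive definiteness is not assumed: the polynomial $A_{j,n}$ of the relevant degree always exists. Second, the set~$S$ is not specified in~\cite{BL}. It is enlarged along the way, and some of the inputs are stated for almost every prime outside it. We fix $S$ once, in Section~\ref{sec:model}, and do not claim that it is minimal; Remark~\ref{rmk:S} compares the requirements of the two arguments. Third, \cite{BL} quotes from earlier work that $\deg\ph_{\fp,j}$ depends only on~$p$ (which is automatic for $K=\Q$) and is given by the dimension of a space of modular forms. These assertions concern $\ph_{\fp,j}$ alone and we do not use them; whenever the first holds, one index serves all $\fp\mid p$. We prove instead an exact dimension formula. It contains a correction for multiple zeros, which vanishes for modular and triangle curves, but which we do not claim vanishes always.

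The proof occupies Sections~\ref{sec:forms} and~\ref{sec:main}, where we also treat the variant with a single family of polynomials. Section~\ref{sec:pade} discusses the index and the formulation by Pad\'e approximants, and Section~\ref{sec:ex} contains examples.

\section{Integral models and partial Hasse invariants}
\label{sec:model}

Let $\sigma_1,\dots,\sigma_g$ be the real embeddings of~$F$. The modular embedding of $\Gamma\subset\SL(\OO_F\oplus\mathfrak a)$ consists of holomorphic maps $\varphi_j\colon\Po\to\Po$ with $\varphi_1(\tau)=\tau$ and $\varphi_j(\gamma\tau)=\gamma^{\sigma_j}\varphi_j(\tau)$ for $\gamma\in\Gamma$. The abelian variety over~$\tau$ is the quotient of~$\C^g$, with coordinates $u_1,\dots,u_g$, by the lattice of periods
\begin{equation}
\label{eq:periods}
\bigl(\sigma_j(a)+\sigma_j(b)\varphi_j(\tau)\bigr)_{j=1}^g\,,
\end{equation}
where $a$ and $b$ run over two fixed fractional ideals of~$F$.

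Let $\chi<0$ be the orbifold Euler characteristic of~$Y$, and let $N$ be the least common multiple of the orders of its elliptic points ($N=1$ if there are none). Zeros at a point of order~$e$ are counted with weight~$1/e$. If $\delta_j$ is the number of zeros of~$\varphi_j'$ modulo~$\Gamma$, the Lyapunov exponent $\lambda_j\in(0,1]\cap\Q$ and the number~$d_j$ are defined by
\[
\delta_j=(1-\lambda_j)|\chi|\,,\qquad d_j=\tfrac12\lambda_j|\chi|\,.
\]

Since $Y$ is an orbifold, we describe its model on a cover. Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index whose parabolic elements are unipotent, for instance the subgroup of level~$4$. Let $C$ be the compactification of~$\Po/\Gamma'$. By semistable reduction, the family extends to a semi-abelian scheme $G\to C$. Its fibers at the cusps are tori, because $\gamma-1$ has rank~$g$ over~$\Q$ for every unipotent $\gamma\ne1$ in~$\SL_2(F)$. These data are defined over a number field $K\subset\C$ by~\cite[Corollary~6.2]{MV}. Integrality and congruences can be tested in a finite extension, so we enlarge~$K$ freely; in particular it contains all the~$\sigma_j(F)$. By spreading out, there is a finite set~$S$ of rational primes with the following properties, where $R=\OO_K[S^{-1}]$.
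\begin{enumerate}
\item[(S1)] The curve $C$ is smooth and projective over~$R$, and $G$ is a semi-abelian scheme over~$C$ with an action of~$\OO_F$. The group $\Gamma/\Gamma'$ acts on $(C,G)$, and $J\colon C\to\pro^1_R$ is finite and is the quotient map on each geometric fiber. The points above the cusps and elliptic points are disjoint sections, outside which $J$ is \'etale. The scheme $G$ is a split torus along each cusp, and is abelian over the complement~$U$ of the cusps.
\item[(S2)] The numbers $2N$, $\chi$, $\lambda_1,\dots,\lambda_g$ and the discriminant of~$F$ are units in~$R$.
\item[(S3)] Every prime $p\notin S$ satisfies $p>1+N(\delta_j-1)$ for all~$j$.
\end{enumerate}
Condition (S1) spells out what we mean by an integral model, cusps included. The numbers in (S2) are inverted in~\cite{BL} as well. Condition (S3) excludes no further prime for any of the curves in the examples of~\cite[Section~5]{BL}; see Section~\ref{sec:ex}.

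Fix a prime $\fp$ above $p\notin S$. Let $\OO$ be the local ring of~$R$ at~$\fp$, and let $k$ be an algebraic closure of its residue field. As $\OO_F\otimes\OO=\OO^g$, the bundle~$\omega$ of invariant differentials of~$G$ is a sum of line bundles~$\omega_j$ on~$C_\OO$, with $\OO_F$ acting on~$\omega_j$ through~$\sigma_j$. Define $j'$ by $\sigma_{j'}(a)^p\equiv\sigma_j(a)\bmod\fp$ for $a\in\OO_F$. On~$C_k$, pull-back by the Verschiebung $V\colon G^{(p)}\to G$ maps $\omega_j$ to~$\omega_{j'}^{p}$. This map is the \emph{partial Hasse invariant}~\cite{Go}
\[
h_j\in H^0\bigl(C_k,\omega_{j'}^{p}\otimes\omega_j^{-1}\bigr)\,.
\]
It is invariant under $\Gamma/\Gamma'$. It does not vanish at any cusp, since $V$ is an isomorphism on a torus.

For $x\in k$, choose a point $P\in C(k)$ with $J(P)=x$, let $e_x$ be its ramification index, and put
\[
m_j(x)=\frac{\mathrm{ord}_P(h_j)}{e_x}\,,\qquad
\ph_{\fp,j}(J)=\prod_{m_j(x)>0}(J-x)\,,\qquad n_{\fp,j}=\deg\ph_{\fp,j}\,.
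\]
The choice of~$P$ does not matter, and $e_x$ divides~$N$ unless $P$ is a cusp. Similarly, $\mathrm{no}_\fp$, $\mathrm{ss}_\fp$ and $\mathrm{sp}_\fp$ denote the products of $J-x$ over the non-ordinary, supersingular and superspecial values~$x$.

\section{Twisted modular forms modulo $p$}
\label{sec:forms}

\subsection{Expansions at the cusp}

Put $t=1/J$, and let $z$ be a parameter on~$C_\OO$ along the cusp~$i\infty$. Since the cusps are disjoint, $t$ is a positive power of~$z$ times a unit of~$\OO[\![z]\!]$. Comparing coefficients one at a time gives
\begin{equation}
\label{eq:tz}
\OO[\![z]\!]\cap\C[\![t]\!]=\OO[\![t]\!]\,,\qquad k[\![t]\!]\subset k[\![z]\!]\,.
\end{equation}

We recall the rigidity of tori~\cite[Exp.~IX, 3.6]{SGA3}. Let $T$ be a torus and $H$ a smooth commutative group scheme over a ring with a nilpotent ideal~$I$. Then every homomorphism $T\to H$ given modulo~$I$ lifts uniquely. By flatness, the lift of an isomorphism is an isomorphism.

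\begin{lemma}
\label{lem:cusp}
The line bundles $\omega_j$ have generators $\varepsilon_j$ over $\OO[\![z]\!]$ such that:
\begin{enumerate}
\item modulo $\fp$, the section $h_j$ is a non-zero constant times $\varepsilon_{j'}^p/\varepsilon_j$;
\item over $\C$, the differential $\varepsilon_j$ is a non-zero constant times $du_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T/\OO$ be the fiber of~$G$ along the cusp. By rigidity, $G$ is isomorphic modulo each~$z^n$ to the constant torus~$T$. By uniqueness, these isomorphisms are compatible with each other and with~$\OO_F$. Take for $\varepsilon_j$ a generator of the $\sigma_j$-part of the $\OO$-module of invariant differentials of~$T$. Part~1 holds because the Verschiebung of a constant torus is a constant isomorphism.

Over~$\C$, the exponential $\mathrm{Lie}\,G\to G$ is locally biholomorphic, so a non-zero period of~$T$ extends to a holomorphic section~$\rho$ of its kernel near the cusp. Being single-valued, $\rho$ is a period~\eqref{eq:periods} with $b=0$. Thus $du_j(\rho)=\sigma_j(a)$ is a non-zero constant. For a character~$\xi$ of~$T$, we have $\exp\bigl((d\log\xi)(\rho)\bigr)=\xi(\exp\rho)=1$ modulo every~$z^n$, so $(d\log\xi)(\rho)$ is constant. Now $\varepsilon_j$ is an $\OO$-linear combination of the forms $d\log\xi$, hence $\varepsilon_j(\rho)$ is constant too. As $\varepsilon_j$ and $du_j$ lie in the same line, Part~2 follows.
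\end{proof}

Any cusp can be moved to $i\infty$ by~$\SL_2(F)$. By Part~2, the map $f\mapsto f\prod_j du_j^{k_j}$ therefore identifies the twisted modular forms of weight $(k_1,\dots,k_g)\in\Z^g$, in the sense of~\cite{MZ}, with the invariant sections of $\bigotimes_j\omega_j^{k_j}$ on~$C_\C$.

Stabilizers act trivially on the fibers of~$\omega_j^{2N}$, so this bundle descends to~$\pro^1_\C$. For $j=1$ its degree there is $N|\chi|$, by the valence formula. Since $(\varphi_j')^N$ is a section of $\omega_1^{2N}\otimes\omega_j^{-2N}$ with $N\delta_j$ zeros, the degree for general~$j$ is $N|\chi|-N\delta_j=2Nd_j$. Hence there is a unique twisted modular form
\[
s_j=t^{2Nd_j}\bigl(1+O(t)\bigr),
\]
of weight $2N$ in the $j$-th entry and $0$ in the others, whose only zero is at~$i\infty$. For $\SL_2(\Z)$ it is the discriminant function.

\begin{proposition}
\label{prop:cong}
The $t$-expansion of $s_j$ has coefficients in~$\OO$, and
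\begin{equation}
\label{eq:cong}
s_j(t)\equiv s_{j'}(t)^p\prod_{x\in k}(J-x)^{2Nm_j(x)}\mod\fp\,.
\end{equation}
Moreover,
\begin{equation}
\label{eq:mass}
\sum_{x\in k}m_j(x)=pd_{j'}-d_j\,.
\end{equation}
\end{proposition}

\begin{proof}
A section of $\omega_j^{2N}$ with divisor $2Nd_j\,J^*(\infty)$ is unique up to a scalar, so a multiple $\tilde s_j$ of $s_j\,du_j^{2N}$ is defined over~$K$. The special fiber of~$C_\OO$ is reduced and irreducible, so we can scale $\tilde s_j$ to have neither a zero nor a pole along it. Then $\tilde s_j$ has divisor $2Nd_j\,J^*(\infty)$ on all of~$C_\OO$. In particular $\tilde s_j/\varepsilon_j^{2N}\in t^{2Nd_j}\OO[\![z]\!]^\times$. By Part~2 of Lemma~\ref{lem:cusp}, this series is a constant times~$s_j(t)$, and the leading terms show that the constant is in~$\OO^\times$. Integrality now follows from~\eqref{eq:tz}.

On $C_k$, consider the rational function
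\[
h_j^{2N}\,\tilde s_j\,\tilde s_{j'}^{-p}\prod_{x}(J-x)^{-2Nm_j(x)}\,.
\]
Its divisor is $2N\bigl(d_j-pd_{j'}+\sum_xm_j(x)\bigr)J^*(\infty)$. This divisor has degree zero, so \eqref{eq:mass} holds and the function is constant. Expanding it at the cusp with Part~1 of Lemma~\ref{lem:cusp} gives~\eqref{eq:cong} up to a constant factor. The factor is~$1$, as both sides have leading coefficient~$1$.
\end{proof}

\subsection{Multiplicities}

Over $U_\OO$, the first de Rham cohomology~$\HH$ of~$G$ is a sum of rank-two bundles $\HH_j\supset\omega_j$, each stable under the Gauss--Manin connection~$\nabla$. Let $\kappa_j\colon\omega_j\to(\HH_j/\omega_j)\otimes\Omega^1_{U/\OO}$ be the Kodaira--Spencer map induced by~$\nabla$. Over~$\C$ it has the same zeros as~$\varphi_j'$, because $du_j$ has coordinates $(1,\varphi_j)$ in a flat basis of~$\HH_j$. For $P\in U(k)$ above~$x$, let $v_j(x)$ be the order at~$P$ of $\kappa_j$ modulo~$\fp$, divided by~$e_x$.

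We use one standard fact on abelian schemes in characteristic~$p$: the image of $V^*\colon\HH\to\HH^{(p)}$ is~$\omega^{(p)}$ (see~\cite[Section~5]{Oda}). By functoriality of~$\nabla$, the map $V^*$ is horizontal for the connection on~$\HH^{(p)}$ that kills the sections pulled back by Frobenius.

\begin{lemma}
\label{lem:mult}
One has $\sum_xv_j(x)\le\delta_j$. If $m_j(x)>0$, then $m_j(x)$ is a $p$-adic unit and equals $v_j(x)+1/e_x$.
\end{lemma}

\begin{proof}
Let $P$ be a zero of~$h_j$ above~$x$. Write $e=e_x$, and let $r$ and $\ell\le\infty$ be the orders of $h_j$ and~$\kappa_j$ at~$P$. Near~$P$ on~$U_k$, choose a basis $\alpha,\beta$ of~$\HH_j$ with $\alpha\in\omega_j$, and a generator~$\eta$ of~$\omega_{j'}$. The stabilizer of~$P$ is cyclic of order prime to~$p$, so we may take all three to be eigenvectors for it. Write
\[
V^*\alpha=h\,\eta^p\,,\qquad V^*\beta=w\,\eta^p\,,\qquad\nabla\alpha=\alpha\otimes\mu+\beta\otimes\kappa\,.
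\]
The function $h$ has order~$r$ and the differential~$\kappa$ has order~$\ell$. The function $w$ is a unit at~$P$, because $V^*$ maps $\HH_j$ onto~$\omega_{j'}^p$. Horizontality says that $dh=h\mu+w\kappa$, that is,
\[
\frac{w\,\kappa}{h}=\frac{dh}{h}-\mu\,.
\]
If $p\nmid r$, the right-hand side has a simple pole, so $\ell=r-1$. If $p\mid r$, it is regular and invariant under the stabilizer, so it vanishes to order at least $e-1$. In that case $\ell\ge p+e-1$.

The sum~\eqref{eq:mass} is a $p$-adic unit by (S2), so the first case occurs at some point. Hence $\kappa_j$ is not identically zero on~$U_k$, and its divisor on~$U_\OO$ is horizontal. It therefore has no more zeros on~$U_k$ than on~$U_\C$. Dividing by the degree of~$J$ gives $\sum_xv_j(x)\le\delta_j$. The second case would now give $\delta_j\ge\ell/e\ge1+(p-1)/N$, contrary to (S3). So the first case holds at every zero.
\end{proof}

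\section{Orthogonal polynomials and the non-ordinary locus}
\label{sec:main}

\subsection{Reduction of orthogonal polynomials}

\begin{lemma}
\label{lem:gram}
Let $\langle\,,\rangle$ be an $\OO$-valued bilinear form on~$\OO[J]$. Suppose that
\[
\langle f_1,f_2\rangle\equiv\sum_{i=1}^nw_if_1(x_i)f_2(x_i)\mod\fp
\]
for all $f_1,f_2$, with distinct $x_i\in k$ and with $w_i\in k^\times$. Then exactly one monic polynomial of degree~$n$ in~$K[J]$ is orthogonal to $1,J,\dots,J^{n-1}$. It lies in~$\OO[J]$ and reduces to $\prod_i(J-x_i)$.
\end{lemma}

\begin{proof}
Orthogonality is a linear system for the $n$ lower coefficients, with matrix $(\langle J^a,J^b\rangle)_{0\le a,b<n}$. This matrix reduces to $W\,\mathrm{diag}(w_i)\,W^{\mathsf T}$, where $W=(x_i^a)_{a,i}$. Its determinant thus reduces to $\prod_iw_i\prod_{i<l}(x_i-x_l)^2\ne0$. So the system has a unique solution, which is integral and reduces to the unique solution over~$k$. The polynomial $\prod_i(J-x_i)$ is a solution over~$k$.
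\end{proof}

\subsection{Atkin's scalar products}

Put $\theta=t\,d/dt$. The \emph{$j$-th Atkin scalar product} is
\begin{equation}
\label{eq:def}
\langle f_1,f_2\rangle_j=\text{constant term in $t$ of }\ f_1(J)f_2(J)\cdot\frac1{2Nd_j}\frac{\theta s_j}{s_j}\,.
\end{equation}
We write $A_{j,n}$ for the monic polynomial of degree~$n$ orthogonal to all polynomials of smaller degree, provided there is exactly one. If the Gram--Schmidt process can be carried out, these are the polynomials it produces.

This agrees with the definition in~\cite[Section~3.2 and Remark~3]{BL}. There $f_1f_2$ is multiplied by $-JP_j/J'=\theta\Delta_j/\Delta_j$, where $\Delta_j$ is a form with multiplier system, of weight~$1/d_j$ in the $j$-th entry and with divisor $1\cdot i\infty$. The differential $d\log(\Delta_j^{2Nd_j}/s_j)$ is holomorphic on~$\pro^1_\C$, so it is zero.

\begin{theorem}
\label{thm:sum}
For $f_1,f_2\in\OO[J]$ one has $\langle f_1,f_2\rangle_j\in\OO$ and
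\begin{equation}
\label{eq:sum}
d_j\,\langle f_1,f_2\rangle_j\equiv-\sum_{x\in k}m_j(x)f_1(x)f_2(x)\mod\fp\,.
\end{equation}
\end{theorem}

\begin{proof}
Integrality follows from Proposition~\ref{prop:cong} and (S2). Take the logarithmic derivative of~\eqref{eq:cong}. The $p$-th power disappears, and $\theta J=-J$, so
\[
\frac1{2N}\frac{\theta s_j}{s_j}\equiv-\sum_x\frac{m_j(x)}{1-xt}\mod\fp\,.
\]
For a polynomial $f$, the constant term of $f(1/t)/(1-xt)$ is~$f(x)$.
\end{proof}

\subsection{Partial Hasse polynomials}

\begin{theorem}[{\cite[Theorem~2]{BL}}]
\label{thm:main}
For every $p\notin S$, every $\fp\mid p$ and every~$j$, the polynomial $A_{j,n_{\fp,j}}$ exists, has $\fp$-integral coefficients, and satisfies
\[
A_{j,n_{\fp,j}}(J)\equiv\ph_{\fp,j}(J)\mod\fp\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mult}, the weight $-m_j(x)/d_j$ in~\eqref{eq:sum} is non-zero in~$k$ exactly at the roots of~$\ph_{\fp,j}$. Apply Lemma~\ref{lem:gram}.
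\end{proof}

\begin{corollary}[{\cite[Corollary~1]{BL}}]
Let $\bar A_j$ be the reduction of $A_{j,n_{\fp,j}}$ modulo~$\fp$. Then
\[
\mathrm{no}_\fp=\mathrm{lcm}(\bar A_1,\dots,\bar A_g)\,,\qquad\mathrm{sp}_\fp=\gcd(\bar A_1,\dots,\bar A_g)\,.
\]
For $g=2$, the polynomial $\mathrm{ss}_\fp$ equals the first of these if $p$ is inert in~$F$, and the second if $p$ splits.
\end{corollary}

\begin{proof}
A fiber is ordinary if and only if $V^*$ is injective on~$\omega$, and superspecial if and only if $V^*$ vanishes on~$\omega$~\cite{Oort}. For $g=2$, the supersingular locus is the non-ordinary locus at inert primes and the superspecial locus at split primes~\cite{BG}.
\end{proof}

\subsection{The total Hasse invariant}

The single family $\{A_n\}$ of~\cite[Section~3.5]{BL} is orthogonal for $\langle\,,\rangle=\sum_j\lambda_j\langle\,,\rangle_j$. For the next statement, let $S$ also contain the primes up to $g+N\sum_j\delta_j$.

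\begin{theorem}[{\cite[Section~3.5]{BL}}]
\label{thm:total}
Let $\fp$ lie above $p\notin S$, and put $n_\fp=\deg\mathrm{no}_\fp$. Then $A_{n_\fp}$ exists, has $\fp$-integral coefficients, and reduces to~$\mathrm{no}_\fp$ modulo~$\fp$.
\end{theorem}

\begin{proof}
Put $m(x)=\sum_jm_j(x)$, which is positive exactly at the non-ordinary values. Summing~\eqref{eq:sum} over~$j$ gives
\[
\tfrac12|\chi|\,\langle f_1,f_2\rangle\equiv-\sum_xm(x)f_1(x)f_2(x)\mod\fp\,.
\]
By Lemma~\ref{lem:mult}, the integer $e_xm(x)$ is at most $g+N\sum_j\delta_j<p$. So Lemma~\ref{lem:gram} applies.
\end{proof}

\begin{remark}
\label{rmk:S}
The lower bounds on~$p$ serve only to show that the positive multiplicities $m_j(x)$, respectively~$m(x)$, are prime to~$p$. Theorems~\ref{thm:main} and~\ref{thm:total} hold, with the same proof, at every prime allowed by (S1) and (S2) for which this is true. The proofs in~\cite{BL} need the same property. They use that the logarithmic derivative of a polynomial with these zeros has a pole at each of them, and in characteristic~$p$ this happens exactly when no multiplicity is divisible by~$p$.
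\end{remark}

\section{The index and Pad\'e approximants}
\label{sec:pade}

Nothing in this section is needed for the theorems above. Let $\vec k$ be the weight of~$h_j$. Let $M^\circ$ be the space of complex twisted modular forms of weight $\vec k+(2,0,\dots,0)$ that vanish at all cusps other than~$i\infty$.

\begin{proposition}
\label{prop:index}
The index $n_{\fp,j}$ is the rank modulo~$\fp$ of $(\langle J^a,J^b\rangle_j)_{0\le a,b<L}$, for any $L\ge N(pd_{j'}-d_j)$. It is also given by
\[
n_{\fp,j}=\dim M^\circ-\sum_{m_j(x)>0}\lfloor v_j(x)\rfloor\,.
\]
The last sum is at most~$\delta_j$. It is zero if $\delta_j<1$, and also if no zero of~$\varphi_j'$ reduces to a zero of~$h_j$.
\end{proposition}

\begin{proof}
We have $L\ge n_{\fp,j}$ by~\eqref{eq:mass}, so the first claim follows from the factorization in the proof of Lemma~\ref{lem:gram}. By Lemma~\ref{lem:mult}, $\lceil m_j(x)\rceil=1+\lfloor v_j(x)\rfloor$ at each zero of~$h_j$. It thus suffices to show that $\sum_x\lceil m_j(x)\rceil=\dim M^\circ$.

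As $p-1$ is even, there is a meromorphic twisted modular form $f\ne0$ of weight~$\vec k$. Its divisor~$E$ on~$\pro^1_\C$ has degree $pd_{j'}-d_j$ and is integral outside the elliptic points. At an elliptic point, the fractional part of~$E$ is determined by the characters through which the stabilizer acts on the cotangent line of~$C$ and on the fiber of $\omega_{j'}^p\otimes\omega_j^{-1}$. These characters have order prime to~$p$, so they determine the same fractional part for~$m_j$. By~\eqref{eq:mass}, it follows that $\sum_x\lceil m_j(x)\rceil=\deg\lceil E\rceil$.

A differential of order~$a$ on~$\pro^1$ corresponds to a weight-two form of order $a+1-1/e$ at a point of order~$e$, and of order $a+1$ at a cusp. Hence multiplication by $d\tau/f$ identifies $M^\circ$ with $H^0(\pro^1,\Omega^1(\lceil E\rceil+\infty))$, which has dimension $\deg\lceil E\rceil$.
\end{proof}

For torsion-free $\Gamma$ one finds $\dim M^\circ=\dim M_{\vec k}(\Gamma,\varphi)-1$, the expression in~\cite[Remark~4]{BL}. The number $\dim M^\circ$ depends on~$\fp$ only through $p$ and~$j'$, hence only on~$p$ when $F$ is abelian. The rank description applies equally to the index~$n_\fp$ of Theorem~\ref{thm:total}, with $L\ge N(p-1)\sum_jd_j$.

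Now put $y_j(t)=(J^{2Nd_j}s_j)^{1/2N}=1+O(t)$. Up to a constant, this is the period along~$\rho$ of a multivalued algebraic section of~$\omega_j$ whose divisor is supported at $t=\infty$. It is therefore the holomorphic solution of the $j$-th Picard--Fuchs equation, in the normalization of~\cite{B}.

\begin{corollary}[{compare \cite[Theorem~4]{BL}}]
The series $y_j$ lies in $R[\![t]\!]$. Whenever $A_{j,n}$ is defined, it is the denominator of the $[n-1,n]$-Pad\'e approximant at $J=\infty$ of
\[
\Phi_j=t-\frac{2t^2}{\chi\lambda_j}\,\frac{y_j'(t)}{y_j(t)}\,.
\]
For $n=n_{\fp,j}$ this denominator exists, is $\fp$-integral, and reduces to~$\ph_{\fp,j}$.
\end{corollary}

\begin{proof}
Integrality follows from Proposition~\ref{prop:cong} and the binomial series, since $2N\in R^\times$. By~\eqref{eq:def}, $\Phi_j=\sum_{a\ge0}\langle J^a,1\rangle_jJ^{-a-1}$. For monic~$A$ of degree~$n$, the coefficient of~$J^{-a-1}$ in~$A\Phi_j$ is then $\langle A,J^a\rangle_j$. So $A\Phi_j$ is a polynomial up to~$O(J^{-n-1})$ exactly when $A$ is orthogonal to $1,\dots,J^{n-1}$. Now apply Theorem~\ref{thm:main}.
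\end{proof}

In particular, the Atkin polynomials are defined over any field over which the Picard--Fuchs equation is. The formula for~$\Phi_j$ in~\cite{BL} has an extra~$N$ in the denominator; it agrees with ours if the series there is read as~$y_j^N$.

\section{Examples}
\label{sec:ex}

\subsection{Modular curves}

Here all $\delta_j$ vanish. For $\SL_2(\Z)$ one has $d_1=1/12$ and $m_1(J(E))=2/|\mathrm{Aut}\,E|$ for supersingular~$E$. So \eqref{eq:mass} is the Eichler--Deuring mass formula, and Theorem~\ref{thm:sum} reads
\[
\langle f_1,f_2\rangle_1\equiv-24\sum_{E\text{ supersingular}}\frac{f_1(J(E))f_2(J(E))}{|\mathrm{Aut}\,E|}\mod p\qquad(p>3)\,.
\]
For $p=13$ the only supersingular value is~$5$, and indeed $\langle J,1\rangle_1=720\equiv-24\cdot5$.

\subsection{Triangle curves}

For a triangle group $\delta_j<|\chi|<1$, so (S3) is empty and $n_{\fp,j}=\dim M^\circ$. Take $\Delta(2,5,\infty)$, with the points of order $5$ and~$2$ at $J=0$ and $J=1$. Then $d_1=3/20$, $d_2=1/20$, $\delta_2=1/5$ and $y_2={}_2F_1(\frac1{20},\frac9{20};1;t)$.

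At the inert prime~$13$, the multiplicities of~$h_2$ add up to $13d_1-d_2=19/10$. By Lemma~\ref{lem:mult} they must be $2/5$ at~$0$, $1/2$ at~$1$, and $1$ at one further point~$x$. Since $\langle J,1\rangle_2=9/20$, formula~\eqref{eq:sum} gives $9/400\equiv-(1/2+x)$, so $x=9$. Thus $\ph_{13,2}=J(J-1)(J-9)$, in agreement with~\cite{BL}.

\subsection{The double cover of $W_{17}$}

For the cover $\Pi_{17}$ of the Teichm\"uller curve~$W_{17}$ studied in~\cite{BL}, one has $N=1$, $\chi=-3$ and $\lambda_2=1/3$, so $\delta_2=2$. Condition (S3) reads $p>2$, and the bound in Theorem~\ref{thm:total} reads $p>4$. Both already follow from (S2).

\end{document}
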